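\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}
\usepackage[nameinlink,capitalize,noabbrev]{cleveref}
\crefname{algocf}{algorithm}{algorithms}
\Crefname{algocf}{Algorithm}{Algorithms}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\comp}{\operatorname{CR}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}~}

\title{Mapping a Network Without Tossing Coins:\\
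Deterministic Network Discovery Has Almost Linear Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online network discovery, in which an algorithm must learn a hidden $n$-vertex graph by querying vertices. A query returns either all distances from the vertex (a distance query) or all shortest paths from it (a layered query). The competitive ratio compares the number of queries made with the smallest number that would have determined the graph. The best lower bounds for deterministic algorithms, dating from 2005--06, were $3$ for layered queries and $\Omega(\sqrt n)$ for distance queries, against a trivial upper bound of $O(n)$. We show that the optimal deterministic ratio is $n/(\log n)^{\Theta(1)}$ in both models: it is $\Omega(n/\log^8 n)$ and $O(n\log\log n/\log n)$. Since a randomized $O(\log^2 n)$-competitive algorithm is known for layered queries, randomization helps exponentially. Our adversary maintains a fault-tolerant switching network whose switches are hidden edges, and rebuilds the few routes that each query uncovers.
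\end{abstract}

\section{Introduction}\label{sec:intro}

Large communication networks have no central map. Their topology is inferred by placing monitors at a few nodes, recording the routes seen from each, and merging these views. Monitors are expensive, so one would like to use as few as possible.

Beerliova et al.~\cite{BEE+06} formalized this task as \emph{network discovery}. The vertices of a connected graph are known and its edges are hidden. A \emph{layered query} at a vertex reveals all shortest paths that start there, and the algorithm must continue until every edge and every non-edge is determined. Erlebach et al.~\cite{EHHM06} considered the weaker \emph{distance query}, which reveals only the lengths of these paths.

Counting queries in the worst case says little here, because the complete graph needs $n-1$ of them. Both papers therefore use the \emph{competitive ratio}, which compares the algorithm on each graph with the smallest set of queries that determines that graph. For layered queries, the size of this set is the metric dimension of the graph.

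Randomized algorithms do well by this measure. Ratio $O(\sqrt{n\log n})$ is achievable in both models~\cite{BEE+06,EHHM06}, and Sen and Muralidhara~\cite{SM12} gave a Monte Carlo algorithm with ratio $O(\log^2 n)$ for layered queries. Much less was known about deterministic algorithms. The best lower bounds were $3$ for layered queries~\cite{BEE+06} and $\Omega(\sqrt n)$ for distance queries~\cite{EHHM06}, and we know of no earlier upper bound better than querying every vertex. For layered queries, this left open everything from a constant ratio to a linear one. We address the following question.

\begin{quote}
\emph{How much better than querying every vertex can a deterministic algorithm discover a network?}
\end{quote}

\subsection{Our Results}\label{sec:results}

In both models, the answer is a polylogarithmic factor and no more. \Cref{tab:results} summarizes the bounds.

\begin{table}[htb]
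\centering
\begin{tabular}{lccc}
\toprule
 & \multicolumn{2}{c}{Lower bound} & Upper bound\\
\cmidrule(lr){2-3}\cmidrule(lr){4-4}
Queries & Previous & This paper & This paper\\
\midrule
Layered & $3$~\cite{BEE+06} & $\Omega(n/\log^8 n)$ & $O(n\log\log n/\log n)$\\
Distance & $\Omega(\sqrt n)$~\cite{EHHM06} & $\Omega(n/\log^8 n)$ & $O(n\log\log n/\log n)$\\
\bottomrule
\end{tabular}
\caption{Competitive ratio of deterministic network discovery.}
\label{tab:results}
\end{table}

In \Cref{sec:warmup}, we give a deterministic algorithm with ratio $O(n\log\log n/\log n)$. It rests on a packing bound: in a graph that few queries determine, balls of small radius contain few vertices.

In \Cref{sec:game,sec:lower}, we prove our main result. For every deterministic algorithm, there is a graph that $O(\log n)$ \emph{distance} queries determine, but on which the algorithm makes $\Omega(n/\log^7 n)$ \emph{layered} queries. One construction therefore covers both models. \Cref{sec:game} solves a probing game on a directed switching network, and \Cref{sec:lower} turns the game into an undirected, unweighted graph.

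Our bounds do not determine the power of the logarithm. Proofs not given in the main text are in the appendix.

\subsection{Related Work}\label{sec:related}

\paragraph{Discovery and verification.} The offline problem for layered queries asks for a smallest set of landmarks whose distances tell all vertices apart. Khuller et al.~\cite{KRR96} gave an $O(\log n)$-approximation for it, which is optimal unless $\mathrm P=\mathrm{NP}$~\cite{BEE+06}. Bil\`o et al.~\cite{BEMW10} used layered queries to discover properties of a network, such as its diameter. Kannan et al.~\cite{KMZ18} studied reconstruction from queries that return one distance at a time, measured by worst-case query count.

\paragraph{Techniques.} Our adversary combines several known ideas. Replacing only the path of a tree that an operation touches is the path-copying technique for persistent data structures~\cite{ST86}. Rebuilding on a fixed schedule, with larger parts rebuilt less often, is familiar from oblivious RAM~\cite{GO96}. Routing through a majority of middle nodes comes from fault-tolerant networks~\cite{DPPU88,PL94}, as does the use of expansion to limit the spread of faults~\cite{LM92}. Identifying vertices by their distances to logarithmically many added landmarks is standard in work on metric dimension. The upper bound uses Awerbuch's ball growing~\cite{Awe85}. We prove every statement that we use.

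\section{Model}\label{sec:model}

\paragraph{Instances and queries.} An instance is a connected, simple, undirected, unweighted graph $G$ on a known set $V$ of $n\ge3$ vertices. We write $d(u,v)$ for its distance function, and logarithms are to base $2$. A \emph{distance query} at $q$ returns $d(q,v)$ for every $v\in V$. A \emph{layered query} at $q$ also returns every edge $uv$ with $d(q,u)\ne d(q,v)$. These are exactly the edges on shortest paths from $q$.

\paragraph{Certificates.} A set $Q\subseteq V$ \emph{discovers} a pair $\{u,v\}$ if the pair is an edge in all, or in none, of the connected graphs on $V$ that give the same answers to the queries in $Q$. For example, a query at $u$ discovers every pair containing $u$. A set that discovers all pairs is a \emph{certificate}. Let $\opt_{\mathrm L}(G)$ and $\opt_{\mathrm D}(G)$ be the smallest sizes of a certificate under layered and distance queries. Then $\opt_{\mathrm L}(G)\le\opt_{\mathrm D}(G)$.

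\paragraph{Competitive ratio.} A deterministic algorithm $\calA$ chooses each query from the earlier answers, and may stop only when the queried vertices form a certificate. Let $|\calA(G)|$ be its number of queries on $G$. Its competitive ratio is
\[
\comp(\calA)=\max_{G\,:\,|V|=n}\frac{|\calA(G)|}{\opt(G)},
\]
where $\opt$ refers to the query model of $\calA$.

\paragraph{Witnesses.} A vertex $q$ \emph{distinguishes} $u$ and $v$ if $d(q,u)\neq d(q,v)$. Under layered queries, $q$ \emph{witnesses} every pair that it distinguishes. Under distance queries, $q$ witnesses
\begin{itemize}[itemsep=0pt]
\item a non-edge $\{u,v\}$ if $|d(q,u)-d(q,v)|\ge2$, and
\item an edge if its ends can be named $u,v$ so that $u$ is the only neighbor of $v$ that is closer to $q$ than $v$ is.
\end{itemize}
The following facts are standard (see~\cite{BEE+06,EHHM06}). We prove them in \Cref{app:basic}.

\begin{lemma}\label{lem:basic}
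The following hold in both models.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $q$ does not distinguish $u$ and $v$, then adding or deleting the edge $uv$ does not change the answer to $q$. In particular, every pair is distinguished by some member of any certificate.
\item A set $Q$ is a certificate if and only if every pair has a witness in $Q$. Moreover, $Q$ discovers $\{u,v\}$ if every pair containing $u$ or $v$ has a witness in $Q$.
\item If $q$ witnesses $\{u,v\}$ and $d(q,u)<d(q,v)$, then so does every vertex on a shortest path from $q$ to $u$.
\end{enumerate}
\end{lemma}

\section{Warm Up: A Sublinear Competitive Ratio}\label{sec:warmup}

By \Cref{lem:basic}(c), an algorithm need not find the vertices of an optimal certificate. It is enough to intercept their shortest paths. \Cref{alg:carve} does so by querying a separator that cuts the graph into pieces of small diameter. Let $\ell=\lceil\log n\rceil$, and let $B(c,\rho)$ be the set of vertices within distance $\rho$ of $c$.

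\begin{algorithm}[htb]
\caption{\textsc{Carve}}\label{alg:carve}
\DontPrintSemicolon
$C\gets\emptyset$\;
\lWhile{some vertex is farther than $2\ell$ from every vertex of $C$}{query it and add it to $C$}
$U\gets V$ and $S\gets\emptyset$\;
\ForEach{$c\in C$}{
  let $\rho\ge2\ell$ be the least integer with $|U\cap B(c,\rho+1)|\le(1+1/\ell)\,|U\cap B(c,\rho)|$\;
  declare $U\cap B(c,\rho)$ a \emph{piece} and add the rest of $U\cap B(c,\rho+1)$ to $S$\;
  $U\gets U\setminus B(c,\rho+1)$\;
}
query every vertex of $S\setminus C$\;
\lWhile{some pair is undiscovered}{query both of its vertices}
\end{algorithm}

\begin{theorem}\label{thm:upper}
In both query models, \textsc{Carve} has competitive ratio $O(n\log\log n/\log n)$.
\end{theorem}

\begin{proof}
The balls of radius $\ell$ around the vertices of $C$ are disjoint, so $|C|\le\max\{1,n/\ell\}$. Every vertex is within distance $2\ell$ of $C$, so the pieces and $S$ partition $V$. No edge joins two different pieces, and $|S|\le n/\ell$. Each rejected radius multiplies $|U\cap B(c,\rho)|$ by more than $1+1/\ell$ and leaves it positive. Hence $\rho\le2\ell+\ell^2+1\le4\ell^2$, and two vertices of one piece are at distance at most $8\ell^2$.

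Let $Q^\star$ be an optimal certificate, let $k=|Q^\star|$, and let $W$ be the set of vertices within distance $13\ell^2$ of $Q^\star$. We claim that every pair $\{u,v\}$ with $v\notin W$ has a witness in $C\cup S$.

If $d(u,v)\ge4\ell+2$, then any $c\in C$ within distance $2\ell$ of $u$ is a witness. Otherwise, take a witness $q\in Q^\star$. Both $u$ and $v$ are farther than $8\ell^2$ from $q$, so a shortest path from $q$ to the nearer of them cannot stay in one piece. It therefore meets $S$, and \Cref{lem:basic}(c) gives the claim.

By \Cref{lem:basic}(b), every pair that $C\cup S$ leaves undiscovered meets $W$. Each iteration of the last loop thus queries a new vertex of $W$, and the loop makes at most $2|W|$ queries.

By \Cref{lem:basic}(a), distinct vertices have distinct vectors of distances to $Q^\star$. Within a ball of radius $R$, each coordinate takes at most $2R+1$ values. Hence $|W|\le k(27\ell^2)^k$. If $(27\ell^2)^k\le\sqrt n$, the algorithm makes at most $1+2n/\ell+2k\sqrt n=O(n/\log n)$ queries. Otherwise $k=\Omega(\log n/\log\log n)$, and the algorithm makes at most $n$ queries.
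\end{proof}

\section{A Probing Game}\label{sec:game}

We now turn to our main result, which shows that \Cref{thm:upper} cannot be improved by more than a polylogarithmic factor.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ and every deterministic algorithm that uses layered queries, there is an $n$-vertex graph $G$ with $\opt_{\mathrm D}(G)=O(\log n)$ on which the algorithm makes $\Omega(n/\log^7 n)$ queries.
\end{theorem}

The proof starts from a game with $N$ sources and $N$ sinks. The adversary wants a few sinks to be reachable, between them, from all the sources. These sinks will form a small certificate. Probing a source reveals the sinks that it reaches, and probing a sink reveals the sources that reach it.

With one hidden arc for each source--sink pair, the adversary easily survives $\Omega(N)$ probes. It connects each probed source to all sinks not yet probed, and each probed sink to no further source. However, this needs $N^2$ hidden arcs, and each arc will cost us vertices. Such a game could give a bound of only about $\sqrt n$.

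To save arcs, the sources share a binary tree that leads to the sinks. A probe at a sink spoils only one root-to-leaf path of the tree, so only that path needs fresh nodes. All versions of the tree fit into one butterfly of size $O(N\log N)$. The remaining difficulty is to route an arbitrary source to the current root when many nodes have been spoiled.

\subsection{The Network and the Rules}

Let $r\ge20$ be an integer, and set
\[
N=2^r,\qquad h=3r+1,\qquad M=\left\lfloor\frac{N}{100r}\right\rfloor .
\]
The network has \emph{nodes} $(j,x)$, where $j\in\{0,\ldots,h\}$ is the \emph{layer} and $x\in\{0,\ldots,N-1\}$ is the \emph{row}. The nodes of layers $0$, $1$, $r+1$, $2r+1$ and $h$ are called \emph{sources}, \emph{inputs}, \emph{middle nodes}, \emph{slots} and \emph{sinks}, respectively. We identify a source, slot or sink with its row.

Each source has between $1$ and $400r$ arcs to inputs, chosen so that
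\begin{equation}\label{eq:disperser}
\text{any $M$ sources together have more than $N/2$ out-neighbors.}
\end{equation}
Such a choice exists. If each source picks $400r$ inputs independently and uniformly, then \eqref{eq:disperser} fails with probability at most $2^N\cdot2^N\cdot2^{-400rM}<1$.

For $1\le j<h$, the node $(j,x)$ has arcs to $(j+1,x)$ and $(j+1,x\oplus2^{(j-1)\bmod r})$. This gives three consecutive butterflies: from inputs to middle nodes, from middle nodes to slots, and from slots to sinks. The network has $O(rN)$ arcs in total.

A butterfly has exactly one path from each first-layer node to each last-layer node. Each of its nodes lies on $N$ of these $N^2$ paths. Let $\pi(t,y)$ be the path from slot $t$ to sink $y$. The row of its node in layer $2r+1+s$ takes its $s$ lowest bits from $y$ and its other bits from $t$.

Every arc is either \emph{open} or \emph{closed}. A node \emph{reaches} another if a directed path of open arcs leads from the first to the second. Every node reaches itself.

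\begin{definition}[Probing game]\label{def:game}
A \emph{probe} at a node $w$ \emph{exposes}
\begin{enumerate}[label=(E\arabic*),itemsep=0pt]
\item every arc that leaves a node reached by $w$,
\item every arc that enters a node that reaches $w$, and
\item every arc that leaves a node of row $i$, for each source $i$ that reaches $w$.
\end{enumerate}
All arcs start closed. In each round, the player names a node $w$. The adversary may then open any arcs that no earlier probe has exposed, and then $w$ is probed.
\end{definition}

Rule (E3) reflects the job that the sources will have in \Cref{sec:lower}: source $i$ certifies the arcs that leave row $i$. Since an exposed arc never changes state, neither do the sets of nodes that reach, or are reached by, a probed node. So the set of arcs exposed by a probe is the same if we recompute it at any later time.

\begin{lemma}\label{lem:game}
The adversary has a strategy such that, after any $M$ rounds, some arc is closed and unexposed. It can then open further unexposed arcs so that, for some set $Y$ of at most $r$ sinks, every source reaches a sink in $Y$.
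\end{lemma}

\subsection{The Adversary's Strategy}

The adversary keeps a growing set $Z$ of \emph{blocked} nodes, initially empty. A path is \emph{clear} if it has no blocked node.
\begin{itemize}[itemsep=0pt]
\item An input is \emph{good} if it has clear paths to more than $N/2$ middle nodes.
\item A slot is \emph{good} if it has clear paths from more than $N/2$ middle nodes and to more than $N/2$ sinks.
\item A source is \emph{good} if it is not blocked and has an arc to a good input.
\end{itemize}
Any other input, slot or source is \emph{bad}, and it stays bad as $Z$ grows.

Two majorities of middle nodes intersect, so every good source has a clear path to every good slot. In each butterfly, at most $N|Z|$ end-to-end paths are not clear. Hence
\begin{equation}\label{eq:bad}
\text{at most $2|Z|$ inputs and at most $4|Z|$ slots are bad.}
\end{equation}

The adversary also keeps a current slot $t$, initially $-1$, and marks some sources as \emph{attached}, initially none. \Cref{alg:adversary} describes one round. A source is attached as soon as it turns bad, using a path chosen while it was still good.

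\begin{algorithm}[htb]
\caption{The adversary's move when the player names $w$}\label{alg:adversary}
\DontPrintSemicolon
advance $t$ to the smallest good slot larger than $t$\;
open all arcs of every clear path from $t$ to a sink\;
for each unattached source $i$, fix a clear path $P_i$ from $i$ to $t$\;
block $w$ and all nodes of $\pi(t,\row(w))$\;
\While{some unattached source $i$ is bad}{
  mark $i$ as attached and open all arcs of $P_i$\;
  block all nodes of $P_i$ and all nodes of row $i$\;
}
\end{algorithm}

\begin{proof}[Proof of \Cref{lem:game}]
Between rounds, every unattached source is good. So line~3 can be carried out whenever line~1 succeeds. We check in turn that line~1 always succeeds, that every move is legal, and that the final position is as claimed.

\myparagraph{The adversary does not run out of room.}
Line~4 blocks at most $r+2$ nodes, and attaching a source blocks at most $2(h+1)=6r+4$ nodes. As long as at most $2M$ sources are attached, we therefore have
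\begin{equation}\label{eq:Z}
|Z|\le M(r+2)+2M(6r+4)\le23rM
\end{equation}
throughout the $M$ rounds.

An unattached source can be blocked only by being the named node $w$. At most $M$ sources are attached for this reason. Every other attached source has only bad out-neighbors. Suppose that an $M$-th source of this second kind is found. At that moment \eqref{eq:Z} holds, so at most $46rM<N/2$ inputs are bad, by \eqref{eq:bad}. This contradicts \eqref{eq:disperser}.

Thus fewer than $2M<N$ sources are ever attached, and \eqref{eq:Z} always holds. At most $M$ slots are chosen and at most $92rM$ are bad, and $M+92rM<N$. Every skipped slot is bad. So a good slot larger than $t$ exists in each round, and also after the last one.

\myparagraph{The moves are legal.}
We maintain the following invariant between rounds.
\begin{quote}
$(\ast)$ If a closed arc lies on a clear source--sink path through a slot larger than $t$, then it is unexposed.
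\end{quote}
It holds initially. Suppose that it holds at the start of a round. Some source is unattached, so every arc opened in the round lies on a source--sink path through the new slot that was clear when the round began. By $(\ast)$, the move is legal.

Now consider the end of the round. Let $e=(u,v)$ be a closed arc on a clear source--sink path $\Pi$ through a slot $t'>t$. The path $\Pi$ was also clear when the round began, so no earlier probe exposed $e$. We show that the probe at $w$ does not expose it either.

Note that $u,v\ne w$, because $w$ is blocked. Also, all nodes on an opened path $P_i$ are blocked. Hence any open arc at $u$ or $v$ was opened in line~2 of some round, as part of a path $\pi(t_0,y_0)$ with $t_0\le t$ that was clear at that time.

\emph{Rule (E1).} Suppose that $w$ reaches $u$. Then $u$ lies on such a path $\pi(t_0,y_0)$. Follow this path to $u$, and then follow $\Pi$ to its sink. The resulting path from $t_0$ to a sink was clear when $\pi(t_0,y_0)$ was opened, so it was opened too. It contains $e$, which is closed, a contradiction.

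\emph{Rule (E2).} Suppose that $v$ reaches $w$. Then $v$ lies on such a path $\pi(t_0,y_0)$, say in layer $2r+1+s$. It also lies on $\Pi$, so
\[
\lfloor t_0/2^s\rfloor=\lfloor\row(v)/2^s\rfloor=\lfloor t'/2^s\rfloor .
\]
Since $t_0\le t<t'$, the number $\lfloor t/2^s\rfloor$ has the same value. No arc after layer $2r+1+s$ changes the $s$ lowest bits of the row, so $v$ and $w$ agree on these bits. Therefore $v$ lies on $\pi(t,\row(w))$ and is blocked, a contradiction.

\emph{Rule (E3).} A source that reaches $w$ either equals $w$ or has an open arc. In both cases it is attached, so its whole row is blocked. Hence $u$ is not in that row.

This restores $(\ast)$.

\myparagraph{The final position.}
After $M$ rounds, take a good slot $t'>t$. Every unattached source has a clear path through $t'$ to a sink, and at least one such source exists. The first arc of its path is closed, and it is unexposed by $(\ast)$.

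Now open a clear path from each unattached source to $t'$, and every clear path from $t'$ to a sink. All newly opened arcs are unexposed by $(\ast)$. Every source then reaches a slot that was good when its paths to the sinks were opened. So every source reaches more than $N/2$ sinks. By averaging, in any nonempty set of sources, more than half reach a common sink. Choosing sinks greedily gives $Y$ after at most $r$ steps.
\end{proof}

\section{From the Game to Graphs}\label{sec:lower}

For each set $F$ of open arcs, we build a graph $G(F)$ on a vertex set that does not depend on $F$. The graph must have two properties. A query should reveal no more about $F$ than a constant number of probes. And the sinks in $Y$, with $O(\log N)$ fixed vertices, should form a certificate. We first achieve the essential distance relations in a weighted graph.

\subsection{A Weighted Skeleton}\label{sec:skeleton}

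In an undirected graph, a path can traverse an arc in either direction. We prevent paths from turning around by adding a system of hubs, which offers a route of nearly optimal length between any two vertices. A path that turns around is then never shortest. We use three copies of the network in a cycle, and the sources of each copy certify the arcs of the next.

Set
\[
p=6h,\qquad L=2p,\qquad \Lambda=(2h+1)L .
\]

\paragraph{Places.} A \emph{place} is a pair $(\kappa,j)$ with $\kappa\in\mathbb Z_3$ and $j\in\{0,\ldots,2h\}$. The \emph{place graph} has an edge of length $L$ between $(\kappa,j)$ and $(\kappa,j+1)$ for each $j<2h$. It also has an edge of length $\Lambda$ between $(\kappa,0)$ and every place $(\kappa+1,j)$. Let $D$ be its distance function.

A walk that uses two edges of length $\Lambda$ is never shortest. So the shortest walks are exactly the following and their reversals:
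\begin{itemize}[itemsep=0pt]
\item from $(\kappa,j)$ to $(\kappa,j')$, move monotonically in the second coordinate;
\item from $(\kappa,j)$ to $(\kappa+1,j')$, move monotonically to $(\kappa,0)$, take one edge of length $\Lambda$, and stop.
\end{itemize}
Every other walk exceeds the distance between its ends by at least $L$.

\paragraph{The skeleton.} The weighted graph $K(F)$ has the following vertices, each assigned to a place. There is one \emph{hub} at every place. For each $\kappa$ and each node $u$ in layer $j$, there is a copy $u^\kappa$ at $(\kappa,2j)$. For each $\kappa$ and each arc $e$ that leaves layer $j$, there are two \emph{ports} at $(\kappa,2j+1)$: a \emph{tail port} $e_-^\kappa$ and a \emph{head port} $e_+^\kappa$.

The hubs are joined as in the place graph. Every other vertex is joined to the hub of its place by a \emph{spoke} of length $p$. For each arc $e=(u,v)$ and each $\kappa$, there are also
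\begin{itemize}[itemsep=0pt]
\item two \emph{stubs} $u^\kappa e_-^\kappa$ and $e_+^\kappa v^\kappa$, each of length $L$;
\item a \emph{cable} of length $\Lambda$ between $e_-^\kappa$ and $i^{\kappa-1}$, where $i$ is the source in the row of $u$;
\item if $e\in F$, a \emph{switch} $e_-^\kappa e_+^\kappa$ of length $7$.
\end{itemize}

\begin{lemma}\label{lem:skeleton}
The skeleton has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For each skeleton vertex $x$ there is a set of at most three nodes, independent of $F$, with this property: if $x$ distinguishes $e_-^\kappa$ and $e_+^\kappa$ in $K(F)$, then a probe at one of these nodes exposes $e$.
\item Let $e$ leave row $i$, and let source $i$ reach the sink $y$. Then $d(y^{\kappa-1},e_+^\kappa)\ge d(y^{\kappa-1},e_-^\kappa)+3$ in $K(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D(x,z)$ for the distance between the places of $x$ and $z$. Spokes and switches stay within a place. Every other edge projects to an edge of the place graph of the same length.

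A hub $x$ is therefore at distance exactly $D(x,z)+p$ from every non-hub $z$. So a hub never distinguishes the two ports of an arc, and needs no probes.

Two non-hubs $x,z$ are at distance at most $D(x,z)+2p$. A path between them of length less than $D(x,z)+2p$ avoids the hubs, since otherwise it would use two spokes. As $L=2p$, it also projects to a shortest walk in the place graph. We call such a path \emph{direct}. To pass from one layer to the next, a direct path must use a stub, a switch and a stub. It can thus cross only open arcs.

\myparagraph{Part (a).}
If $x$ is a copy of a node $w$, we use the set $\{w\}$. If $x$ is a port of an arc $f=(u,v)$, we use $u$, $v$ and the source in the row of $u$. Suppose that $x$ distinguishes $e_-^\kappa$ and $e_+^\kappa$. Then the nearer of these ports is joined to $x$ by a direct path, which has one of three shapes.

\emph{It stays in one copy and moves monotonically.} If $x$ is a copy of $w$, the path follows open arcs forward to the tail of $e$, or backward to the head of $e$. Then (E1) or (E2) applies to $w$. If $x$ is a port of $f$, then either $e=f$, or the path continues forward through $v$ or backward through $u$. Then (E1) or (E2) applies to $u$ or $v$.

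\emph{It moves backward to a source $i$ and takes a cable.} After the cable it can use at most a switch, so $e$ leaves row $i$. The source $i$ reaches $w$, or reaches $u$ when $x$ is a port. So (E3) applies.

\emph{It takes a cable to the previous copy and then moves forward.} Before the cable it can use at most a switch. Hence $x$ is a port of $f$, and the cable ends at the source in the row of $u$. Rule (E1) applies to this source.

\myparagraph{Part (b).}
Let $D_0=2hL+\Lambda$ be the distance between the places of $y^{\kappa-1}$ and $e_-^\kappa$. Following $h$ open arcs back to source $i$ and then the cable gives $d(y^{\kappa-1},e_-^\kappa)\le D_0+7h$.

A direct path from $y^{\kappa-1}$ to $e_+^\kappa$ crosses $h$ switches in copy $\kappa-1$. It then takes a cable to a tail port and crosses one more switch. Its length is at least $D_0+7h+7$. Every other path has length at least $D_0+2p\ge D_0+7h+3$.
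\end{proof}

\subsection{The Unweighted Graph}\label{sec:graph}

We now subdivide the skeleton. We also add landmarks that certify everything except the switches, about which they learn nothing.

\paragraph{Subdivision.} All edge lengths in $K(\emptyset)$ are even. Replace each edge of length $2s$ by a path of $s$ edges. At each port, add two new vertices that form a triangle with the port. Call the resulting simple graph $H_0$, and call its vertices \emph{anchors}.

Let $H$ be obtained from $H_0$ by subdividing every edge once. The new vertices are \emph{midpoints}. The triangle at a port becomes a hexagon, and the midpoint opposite the port is its \emph{tip}. The tips at $e_-^\kappa$ and $e_+^\kappa$ are \emph{mates}.

Let $H(F)$ be $H$ together with an edge between the mates of each of the three copies of each arc in $F$. Such an edge gives a route of length $3+1+3=7$ between the two ports. So distances between skeleton vertices are the same in $H(F)$ as in $K(F)$. The graph $H$ has $O(r^3N)$ vertices and diameter at most $\Gamma:=5\Lambda=O(r^2)$.

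\paragraph{A separating family.} The \emph{base} $\beta(u)$ of an anchor $u$ is $\{u\}$. The base of a midpoint is the set of its two adjacent anchors. A set $X$ of anchors is \emph{admissible} if
\begin{itemize}[itemsep=0pt]
\item it meets the triangle at every port, and
\item it meets the base of a tip if and only if it meets the base of that tip's mate.
\end{itemize}
A \emph{request} is a pair $(a,\beta(v))$, where $a$ is an anchor, $v$ is a vertex of $H$ and $a\notin\beta(v)$. We exclude the pairs in which $v$ is a tip and $a$ lies in the base of its mate. A set $X$ \emph{serves} the request if $a\in X$ and $X\cap\beta(v)=\emptyset$.

\begin{lemma}\label{lem:family}
There is a family $\calX$ of $O(r)$ admissible sets such that every request is served by one of them.
\end{lemma}

\begin{proof}
Each request is served by some admissible set. Take all anchors outside $\beta(v)$ and, if $v$ is a tip, also remove the base of its mate.

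Group the six anchors in the two triangles of each copy of an arc into a block, and let every other anchor be a block by itself. Admissibility is a separate condition on each block. So a uniformly random admissible set is independent across blocks. A request involves at most three blocks, and is therefore served with probability at least $2^{-18}$. There are $2^{O(r)}$ requests, so $O(r)$ independent samples serve all of them with positive probability.
\end{proof}

\paragraph{Beacons.} For each $X\in\calX$, add three new vertices, called the \emph{beacons} of $X$. Join each of them to every anchor in $X$ by its own path of length $\Gamma$, called a \emph{leg}. Adding all beacons and legs to $H(F)$ gives the graph $G(F)$. It has $O(r\cdot r^3N\cdot\Gamma)=O(r^6N)$ vertices. A path through a beacon between two vertices of $H$ has length at least $2\Gamma$. So $G(F)$ preserves the distances of $H(F)$.

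An interior vertex of a leg is a \emph{leg vertex}. Its base consists of the anchor at the end of its leg, and its \emph{height} $\eta$ is its distance from that anchor along the leg. Anchors have height $0$ and midpoints have height $1$.

\begin{lemma}\label{lem:beacon}
Let $c$ be a beacon of $X$, and let $u$ be a vertex of $G(F)$ that is not a beacon. If $u$ is a leg vertex of $c$, then $d(c,u)=\Gamma-\eta(u)$. Otherwise,
\[
d(c,u)=\Gamma+\eta(u)\ \text{ if $X$ meets $\beta(u)$},
\qquad
d(c,u)\ge\Gamma+\eta(u)+2\ \text{ if it does not.}
\]
Moreover, $c$ does not distinguish any two mates.
\end{lemma}

\begin{proof}
The first statement is clear. For a vertex $u$ of $H$, we have $d(c,u)=\Gamma+d(X,u)$, where $d(X,u)$ is the distance from $u$ to the nearest vertex of $X$ in $H(F)$.

No two anchors are adjacent, which settles the case of an anchor. A midpoint whose base meets $X$ has $d(X,u)=1$. Now let $u$ be a midpoint whose base misses $X$. Its neighbors are two anchors outside $X$ and possibly its mate. By admissibility, the base of the mate also misses $X$. All these neighbors are at distance at least $2$ from $X$, so $d(X,u)\ge3$.

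A leg vertex $u$ of another beacon is reached either through its anchor or through that beacon. The second route has length at least $3\Gamma-\eta(u)\ge\Gamma+\eta(u)+2$. So this case follows from the case of anchors.

Finally, $X$ meets the bases of both mates or of neither. In the first case, both mates are at distance $\Gamma+1$ from $c$. In the second case, $X$ contains both ports, so both mates are at distance exactly $\Gamma+3$.
\end{proof}

The next two lemmas are the properties promised at the start of this section.

\begin{lemma}\label{lem:simulate}
For each vertex $x$ of $G(F)$ there is a set of at most six nodes, independent of $F$, with this property: if $x$ distinguishes the mates of some copy of a closed arc $e$, then a probe at one of these nodes exposes $e$.
\end{lemma}

\begin{proof}
Fix a pair of mates of $e$. Suppose that every shortest path from $x$ to either mate passes through $x_1$ or $x_2$. Then $d(x,z)=\min_{i}\bigl(d(x,x_i)+d(x_i,z)\bigr)$ for both mates $z$. So $x$ distinguishes the mates only if $x_1$ or $x_2$ does. We consider the possible positions of $x$.

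Let $x$ be a skeleton vertex. Since $e$ is closed, its distance to each mate is $3$ more than its distance to the corresponding port. \Cref{lem:skeleton}(a) applies.

Let $x$ be an interior vertex of a subdivided skeleton edge. We use the nodes assigned to the two ends of that edge.

Let $x$ be a non-port vertex in a hexagon of a copy of an arc $f$. We use the nodes assigned to the two ports of this copy. They include the tail of $f$, and so they expose $f$ itself. In $H(F)$, every path from $x$ to any other pair of mates passes through one of these two ports.

A beacon needs no probes, by \Cref{lem:beacon}. For a leg vertex, we use the nodes assigned to the anchor of its leg.
\end{proof}

\begin{lemma}\label{lem:certificate}
Suppose that every source reaches a sink in $Y$ through arcs of $F$. Then the beacons and the three copies of $Y$ form a certificate for $G(F)$ under distance queries.
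\end{lemma}

\begin{proof}[Proof sketch]
By \Cref{lem:beacon}, a beacon that serves a suitable request creates a gap of $2$ between two given non-adjacent vertices. The only exceptions are the pairs formed by a tip and either its mate or a hexagon neighbor of its mate. Beacons also witness every edge that does not join two mates. For the remaining pairs, \Cref{lem:skeleton}(b) gives a copy of a sink that is closer to the tail port than to the head port by at least $3$. This sink witnesses all of them. \Cref{app:certificate} gives the complete proof.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of \Cref{thm:main}]
Let $C_0$ be a constant such that $G(F)$ has at most $C_0r^62^r$ vertices. Choose the largest $r$ with $C_0r^62^r\le n$. Then $r=\Theta(\log n)$ and $N=\Omega(n/\log^6n)$.

To reach exactly $n$ vertices, attach a pendant path to one beacon. This does not change distances among the old vertices. Like the beacon, the new vertices distinguish no mates, so \Cref{lem:simulate} still holds. The far end of the path witnesses every pair that contains a new vertex. The witnesses in \Cref{lem:certificate} remain valid, because only the beacon gains a neighbor and the beacon witnesses its own pairs. So that lemma holds with one more query. We keep the name $G(F)$ for the padded graph.

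We answer the first $\lfloor M/6\rfloor$ queries of the algorithm as follows. On a query at $x$, play the nodes given by \Cref{lem:simulate} as consecutive rounds against the strategy of \Cref{lem:game}. Let $F_x$ be the set of open arcs after these rounds, and answer the query according to $G(F_x)$. At the end, play arbitrary further rounds to bring the total to $M$. Then let the adversary make its final move, and let $F^\star$ be the resulting set of open arcs.

Consider any of these queries $x$. Every arc of $F^\star\setminus F_x$ was closed and unexposed when $x$ was answered. By \Cref{lem:simulate}, $x$ does not distinguish the mates of any copy of such an arc in $G(F_x)$. Adding the edges between these mates one at a time does not change the answer to $x$, by \Cref{lem:basic}(a). So all our answers agree with $G(F^\star)$. Since the algorithm is deterministic, these are the queries that it makes on $G(F^\star)$.

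By \Cref{lem:game}, some arc was closed and unexposed after all $M$ rounds. None of the queries distinguishes its mates, so they do not form a certificate. The algorithm therefore makes more than $\lfloor M/6\rfloor=\Omega(n/\log^7n)$ queries on $G(F^\star)$. On the other hand, \Cref{lem:game,lem:certificate} give
\[
\opt_{\mathrm D}(G(F^\star))\le3|\calX|+3r+1=O(\log n).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:ratio}
For both layered and distance queries, the optimal competitive ratio of a deterministic network discovery algorithm is $\Omega(n/\log^8n)$ and $O(n\log\log n/\log n)$.
\end{corollary}

\begin{proof}
The upper bound is \Cref{thm:upper}. For layered queries, the lower bound follows from \Cref{thm:main} and $\opt_{\mathrm L}\le\opt_{\mathrm D}$. An algorithm for distance queries is also an algorithm for layered queries, one that ignores the reported edges. So \Cref{thm:main} applies to it as well.
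\end{proof}

\begin{remark}
The hard graphs have $O(n)$ edges and, before padding, diameter $O(\log^2n)$. The adversary answers any sequence of queries, however it is chosen. The lower bound therefore also holds for randomized algorithms when the adversary may complete the graph adaptively.
\end{remark}

\begin{tcolorbox}[colback=gray!10,colframe=black]
\textbf{Open Question:} What is the right power of $\log n$? \Cref{cor:ratio} places it between $1-o(1)$ and $8$ in both models.
\end{tcolorbox}

\section{Discussion}\label{sec:discussion}

Without randomness, the competitive ratio of network discovery is within a polylogarithmic factor of that of querying every vertex. Together with~\cite{SM12}, this separates deterministic from randomized algorithms exponentially for layered queries. Together with~\cite{EHHM06}, it separates them polynomially for distance queries.

\paragraph{Intermediate query models.} \Cref{thm:main} gives the algorithm the stronger query and the certificate the weaker one. It thus covers every query whose answer can be computed from the layered answer and determines all distances from the queried vertex. One example is a query that returns a single shortest-path tree under a fixed tie-breaking rule.

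\paragraph{Restricted networks.} Our hubs and beacons have large degree, and the construction is far from planar. It would be interesting to know whether the ratio remains almost linear on graphs of bounded degree, and how small it becomes on planar graphs.

\paragraph{Efficient constructions.} Two ingredients are chosen at random: the arcs satisfying \eqref{eq:disperser} and the family $\calX$. The lower bound needs only their existence. Explicit choices, or a cheaper way to certify the subdivided edges, might also reduce the power of the logarithm.

\appendix
\crefalias{section}{appendix}
\section*{\centering Appendix}

\section{Proofs for Section 2}\label{app:basic}

\begin{proof}[Proof of \Cref{lem:basic}]
We use the following description of distances. A labeling $f:V\to\mathbb Z_{\ge0}$ with $f(q)=0$ equals $d(q,\cdot)$ if and only if two conditions hold: labels differ by at most $1$ along each edge, and every vertex other than $q$ has a neighbor with a smaller label.

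\myparagraph{Part (a).}
Adding or deleting an edge between two vertices with equal labels affects neither condition. A layered query does not report such an edge.

\myparagraph{Part (b).}
Under layered queries, the status of a witnessed pair is reported. An unwitnessed pair can be changed without changing any answer, by part (a).

Now consider distance queries. An unwitnessed non-edge can be added, and an unwitnessed edge can be deleted, without violating either condition for any $q\in Q$. So every pair has a witness in any certificate.

Conversely, let $G'$ be a graph that gives the same answers as $G$. By the first condition, a witnessed non-edge of $G$ is a non-edge of $G'$. Suppose that $q$ witnesses the edge $uv$, with $u$ closer to $q$, and that all non-edges containing $v$ are witnessed. Then every neighbor of $v$ in $G'$ is also a neighbor in $G$. By the second condition, one of them is closer to $q$ than $v$ is, and it can only be $u$. So $uv$ is an edge of $G'$. This proves both statements.

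\myparagraph{Part (c).}
Let $z$ lie on a shortest path from $q$ to $u$. Then
\[
d(z,v)-d(z,u)\ge\bigl(d(q,v)-d(q,z)\bigr)-\bigl(d(q,u)-d(q,z)\bigr)=d(q,v)-d(q,u).
\]
This settles layered queries, and non-edges under distance queries.

If $uv$ is an edge, the inequality gives $d(z,v)=d(z,u)+1$. Any neighbor $u'$ of $v$ that is closer to $z$ than $v$ is then satisfies
\[
d(q,u')\le d(q,z)+d(z,u)=d(q,u)<d(q,v).
\]
Since $q$ witnesses the edge, $u'=u$.
\end{proof}

\section{Proofs for Section 5}\label{app:certificate}

\begin{proof}[Complete proof of \Cref{lem:certificate}]
By \Cref{lem:basic}(b), it suffices to find a witness for every pair. A beacon witnesses every pair that contains it, so we consider only pairs without a beacon. Call a pair \emph{special} if it consists of a tip and either its mate or one of the two anchors in the base of its mate.

\myparagraph{Special pairs.}
Consider the mates of the copy $\kappa$ of an arc $e$. Let $y\in Y$ be reached by the source of the row that $e$ leaves. We measure distances from $y^{\kappa-1}$, and let $\delta$ be the distance to $e_-^\kappa$. By \Cref{lem:skeleton}(b), the distance to $e_+^\kappa$ is at least $\delta+3$.

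In $H(F)$, the two hexagons can be entered only through their ports. The distances are therefore as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & Anchors in the base of the tip & Tip\\
\midrule
Tail hexagon & $\delta+2$ & $\delta+3$\\
Head hexagon, $e$ open & $\delta+5$ & $\delta+4$\\
Head hexagon, $e$ closed & $\ge\delta+5$ & $\ge\delta+6$\\
\bottomrule
\end{tabular}
\end{center}
The two distances differ by at least $2$ for every special non-edge. If $e$ is open, the tail tip is the only closer neighbor of the head tip. So $y^{\kappa-1}$ witnesses all special pairs of these mates.

\myparagraph{Other edges.}
Let $a$ be an anchor and let $v$ be a midpoint with base $\{a,b\}$. Take a beacon of a set that serves the request $(a,\{b\})$. By \Cref{lem:beacon}, its distances to $a$ and $v$ are $\Gamma$ and $\Gamma+1$. The other neighbors of $v$ are $b$ and possibly a mate, and they are at distance at least $\Gamma+1$. So the beacon witnesses $av$.

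Now let $uv$ be an edge of a leg, with $\eta(v)=\eta(u)+1$. Take a different beacon of the same set. Its distances to $u$ and $v$ are $\Gamma+\eta(u)$ and $\Gamma+\eta(u)+1$. The other neighbor of $v$ is either the next leg vertex or the beacon of the leg. In both cases it is farther away than $v$. So this beacon witnesses $uv$.

\myparagraph{Other non-edges.}
Let $\{u,v\}$ be a non-edge that is not special. We distinguish three cases, using \Cref{lem:beacon} in each.

\emph{Case 1: one vertex is a leg vertex and the other is a midpoint.} The beacon of that leg is at distance at most $\Gamma-1$ from the first and at least $\Gamma+1$ from the second.

\emph{Case 2: neither vertex is a midpoint, and they have the same base.} If they lie on a common leg, counting its anchor, then their heights differ by at least $2$. The beacon of that leg is a witness. Otherwise they are leg vertices of two different beacons. The beacon of $u$ is then at distance at most $\Gamma-1$ from $u$ and at least $\Gamma+1$ from $v$.

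\emph{Case 3: all remaining pairs.} Either neither vertex is a midpoint and their bases differ, or both lie in $H$ and at least one is a midpoint. Name the vertices so that $\eta(u)\le\eta(v)$. Since $u$ and $v$ are distinct and non-adjacent, and $H_0$ is simple, there is an anchor $a\in\beta(u)\setminus\beta(v)$.

We claim that $(a,\beta(v))$ is a request. If not, then $v$ is a tip and $a$ lies in the base of its mate. Since $v$ is a midpoint, $u$ lies in $H$. So $u$ is $a$, or the mate of $v$, or the midpoint between $a$ and the port of its triangle. The first two options make the pair special. In the third, we choose $a$ to be that port instead, which does give a request.

Take $X\in\calX$ that serves the request. At most two of the three beacons of $X$ have $u$ or $v$ as a leg vertex. Let $c$ be a beacon of $X$ that has neither. Then
\[
d(c,u)=\Gamma+\eta(u)
\qquad\text{and}\qquad
d(c,v)\ge\Gamma+\eta(v)+2\ge d(c,u)+2,
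\]
so $c$ witnesses $\{u,v\}$.
\end{proof}

\end{document}
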